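# Randomized Fibonacci Heaps: Both Bounds from One Recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karger's randomized Fibonacci heap lets coin flips decide how far a cascading cut travels. Li and Peebles proved that its expected amortized cost for delete-min is $\Theta(\log^2 s/\log\log s)$, where $s$ is the number of operations. The difficult half is the lower bound, because the requests must be chosen without seeing the coins.

We give a short, self-contained proof of both halves. The lower bound greedily repeats a single move, which adds one prescribed edge to the heap and disturbs nothing else. The resulting trees are exactly as small as the upper bound argument permits, so one recurrence serves for both directions. The proof also gives the tight bound $\Theta(\log s\log n/\log\log s)$ for heaps of at most $n$ elements whenever $\log^2 s\le n\le s$.

## 1 Introduction

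Fibonacci heaps [FT87] are fast because a tree of high rank must be large. Mark bits enforce this by cutting a node from its parent once it has lost two children. If coin flips take the place of the mark bits, a node can lose many children and stay where it is, although this is unlikely. The question is how much damage a request sequence can do when it cannot tell whether the unlikely event has happened.

Li and Peebles [LP15] answered this question. The purpose of this paper is to give a simpler proof of their answer.

### 1.1 Related Work

Karger proposed the randomized heap and proved an $O(\log^2 s)$ bound for delete-min. Price improved this to $O(\log^2 s/\log\log s)$ and matched it with an adversary that sees the coins. Both works are unpublished, and we rely on the account in [LP15]. Li and Peebles obtained the upper bound independently and proved the lower bound for a fixed request sequence. Theirs is the only proof of that result known to us. They also showed, as did Kaplan, Tarjan, and Zwick [KTZ14], that operations can cost $\Omega(\sqrt n)$ on average if cascading is dropped altogether.

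We take three ideas for the lower bound from [LP15]:

- aim for a heap with one root of each small rank;
- exploit that heap with a repeatable cycle of four requests;
- retry an unlikely event using requests that are harmless once it has occurred.

Our upper bound follows their outline, which adapts the size argument of [FT87]. The recurrence we use appears in their upper bound as well.

### 1.2 Terminology

A *heap* always means Karger's randomized Fibonacci heap. A request sequence starts with no elements and is fixed before any coin is flipped. The *rank* of a node is its number of children, and its *size* is the number of nodes in its subtree. Logarithms are binary. In asymptotic bounds we assume $n\ge2$ and $s\ge4$.

### 1.3 Our Contributions

The construction in [LP15] raises the rank of a root by giving it a new child that carries away all the trees of low rank. Those trees must then be rebuilt. This leads to two mutually recursive families of subroutines, each with its own specification and failure probability, and to an induction on the recursion depth.

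Our move instead uses an *existing* root as the new child. The trees of lower rank are lent to a temporary node and come back intact when it is deleted. The net effect is one new edge. The recursion can then be replaced by a greedy loop, whose length is bounded by counting nodes and edges and whose failure probability needs one union bound. In the upper bound, an elementary estimate replaces the analysis of a characteristic root.

The lower bound we obtain contains both the $\Omega(\log^2 s/\log\log s)$ and the $\Omega(\sqrt n)$ bounds, which have separate constructions in [LP15]. We do not treat the self-rebuilding variant that is also studied there.

### 1.4 Roadmap

Section 2 describes the heap and the recurrence. Section 3 proves the upper bound, Section 4 proves the lower bound, and Section 5 concludes.

## 2 Background

A heap is a forest of heap-ordered trees with a pointer to the root of minimum key. Insert adds a one-node tree, and merge concatenates two root lists. Both take constant time.

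Delete-min removes the minimum root and makes its children roots. Then, while two roots have equal rank, it *links* them: the one with the smaller key *wins* and becomes the parent of the other. Its cost is at least the number of links. Its cost is at most $O(\rho+D+1)$, where $\rho$ is the initial number of roots and $D$ is the largest rank in the heap just before or just after the operation.

Decrease-key lowers a key and, if the node is not a root, *cuts* it from its parent, making it a root. Whenever a non-root loses a child, it flips a fair coin. On heads it stays. On tails it is cut in turn. The cost is $O(1)$ plus $O(1)$ per cut.

Both of our bounds use the following sequence. For an integer $w\ge2$, let
$$f(r)=1\quad(r\le0),\qquad f(r)=f(r-1)+f(r-w)\quad(r\ge1).$$
For $w=2$ these are the Fibonacci numbers. The sequence is nondecreasing, and unrolling the recurrence gives
$$f(r)=1+\sum_{i=1}^{r}f(i-w)\qquad(r\ge0).\tag{1}$$

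**Lemma 1.** *For every integer $k\ge0$, we have $f(kw)\le(w+1)^k\le f(2kw)$.*

*Proof.* For $r\ge0$, equation (1) gives $f(r+w)=f(r)+\sum_{i=1}^{w}f(r-w+i)$. Each of these $w+1$ terms lies between $f(r-w)$ and $f(r)$. Hence
$$(w+1)f(r-w)\le f(r+w)\le(w+1)f(r),$$
and both claims follow by induction on $k$. ∎

## 3 An $O(\log^2 s/\log\log s)$ Upper Bound

**Theorem 1.** *Delete-min has expected amortized cost $O(\log s\log n/\log\log s)$, where $s$ is the number of operations so far and $n\le s$ is the number of elements in the heap. Insert, merge, and decrease-key have expected amortized cost $O(1)$.*

Call a heap *$w$-sound* if every non-root has lost fewer than $w$ children since it last became a child. We show that heaps are usually sound and that sound heaps have small ranks.

**Lemma 2.** *With probability at least $1-s^22^{-w}$, all heaps are $w$-sound after each of the first $s$ operations.*

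*Proof.* There are at most $s$ nodes, and each flips at most one coin per operation. So we may give each node its own string of $s$ coins in advance. A node that violates soundness has flipped $w$ consecutive heads. Such a run has at most $s^2$ possible starting places, and occurs at each with probability at most $2^{-w}$. ∎

**Lemma 3.** *In a $w$-sound heap, a node of rank $r$ has size at least $f(r)$.*

*Proof.* List its children in the order in which they were linked to it. When the $i$th was linked, the parent had rank at least $i-1$, and therefore so did the child. That child still has rank at least $i-w$. By induction on height, the size of the parent is at least $1+\sum_{i=1}^r f(i-w)=f(r)$. ∎

*Proof of Theorem 1.* Let the potential be a sufficiently large constant times the total number of roots. Insert and merge add at most one root, and decrease-key makes at most two cuts in expectation. These operations therefore have expected amortized cost $O(1)$. Delete-min leaves at most $D+1$ roots, so its amortized cost is $O(D+1)$.

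Take $w=\lceil3\log s\rceil$. The event of Lemma 2 fails with probability at most $1/s$, and $D\le s$ always, so failure contributes at most $1$ to $\mathbb E[D]$. When the event holds, Lemmas 3 and 1 give
$$n\ge f(D)\ge(w+1)^{\lfloor D/(2w)\rfloor},\qquad\text{so}\qquad D\le2w\left(1+\frac{\log n}{\log(w+1)}\right).$$
If $n>w$, this is at most $4w\log n/\log w$. If $2\le n\le w$, then $n/\log n\le w/\log w$, so $D<n\le w\log n/\log w$. Thus $\mathbb E[D]=O(\log s\log n/\log\log s)$. ∎

## 4 An $\Omega(\log^2 s/\log\log s)$ Lower Bound

**Theorem 2.** *Let $s$ be sufficiently large and let $\log^2s\le n\le s$. There is a fixed sequence of $s$ requests, never storing more than $n$ elements, whose expected total cost is*
$$\Omega\!\left(s\cdot\frac{\log s\,\log n}{\log\log s}\right).$$

Taking $n=s$ gives an average cost of $\Omega(\log^2s/\log\log s)$. The other operations take expected constant time, so this cost falls on delete-min. Together with Theorem 1, this is the main theorem of [LP15]. Taking $s=2^{\lfloor\sqrt n\rfloor}$ instead gives their $\Omega(\sqrt n)$ bound.

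We use distinct real keys. The set of elements and their keys depend only on the requests, so a sequence that is legal for one outcome of the coins is legal for all. To *consolidate* means to insert a new minimum and immediately delete it.

All our links arise in the following way. Suppose the roots have distinct ranks, and call the least rank that no root has the *gap*. If the gap is $j$, and we insert one node and consolidate, then exactly one link occurs at each of the ranks $0,1,\dots,j-1$, like a carry in a binary counter. At each moment only one pair of roots has equal rank. The order of the root list is therefore irrelevant.

An *$m$-staircase* is a heap with exactly $m$ roots, of ranks $0,\dots,m-1$. (In [LP15] this is called a generalized bad state.) Staircases are expensive to operate on and cheap to build.

**Lemma 4.** *There is a sequence of four requests, using two temporary elements, that performs $m$ links on an $m$-staircase and then restores it.*

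*Proof.* Insert a new minimum $t$, consolidate, and delete-min. The consolidation makes all $m$ roots children of $t$. Deleting $t$ releases them. ∎

**Lemma 5.** *Let $w\ge2$, $m\ge1$, and $N=f(m+w)$. There is a fixed sequence of $O(w2^wN^2)$ requests that produces an $m$-staircase with probability at least $1/2$. It never stores more than $N$ elements, and it ends with at most $N-2$.*

*Proof of Theorem 2 assuming Lemma 5.* Put $w=\lfloor\frac14\log s\rfloor$ and $M=\min(n,2^w)$. Let $k$ be the largest integer with $(w+1)^k\le M$, and put $m=(k-1)w$. For large $s$ we have $M\ge(w+1)^2$ and $M\ge n^{1/5}$. Hence $k\ge2$, and
$$m\ge\frac{(k+1)w}{3}\ge\frac{w\log M}{3\log(w+1)}=\Omega\!\left(\frac{\log s\,\log n}{\log\log s}\right).$$

By Lemma 1, $N=f(kw)\le M$. The sequence of Lemma 5 therefore has length $O(w8^w)=O(s^{3/4}\log s)$, which is at most $s/2$ for large $s$. Extend it to length $s$ by repeating the cycle of Lemma 4, truncating the last copy if necessary. The heap never holds more than $N\le n$ elements. With probability at least $1/2$, the cycles perform at least $\lfloor s/8\rfloor m$ links. ∎

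### 4.1 Proof of Lemma 5

The construction uses the following move, which we call a *graft*.

**Lemma 6.** *Suppose we know the forest and the keys, the roots have distinct ranks, and the gap is $j\ge2$. For $r<j$, let $x_r$ be the root of rank $r$. Let $0\le i\le j-2$, and let $R$ be a positive integer. There is a fixed sequence of $O((j-i)R)$ requests whose only effect on the forest, except with probability*
$$\bigl(1-2^{-(j-1-i)}\bigr)^R,$$
*is to make $x_i$ a child of $x_{j-1}$. It uses at most two temporary elements at a time.*

*Proof of Lemma 5 assuming Lemma 6.* We write down the requests by following the run in which every graft succeeds. That run is known in advance, so the sequence does not depend on the coins. Start with an empty heap. While the gap $j$ is less than $m$, do the following.

- If $j=0$, insert an element.
- If $j=1$, insert an element and consolidate.
- If $j\ge2$, graft $x_i$ onto $x_{j-1}$, with $i=\max(0,j-w)$ and $R=2^wN$.

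The loop has this invariant: *the roots have distinct ranks less than $m$, and a root of rank $r$ has size exactly $f(r)$.* Indeed, each step creates one tree of the missing rank $j$ and leaves alone every tree that does not become part of it. The size of the new tree is $1=f(0)$, or $2=f(1)$, or $f(j-1)+f(\max(0,j-w))=f(j)$, respectively.

By the invariant and (1), the number of elements between steps is at most
$$f(0)+\dots+f(m-1)\le f(m+w)-2=N-2.$$
The number of edges is no larger. The net effect of each step is to add an element or an edge (or both) and to remove neither. So the loop stops after at most $2N$ steps, of which at most $N$ are grafts. When it stops, no rank below $m$ is missing, and the heap is an $m$-staircase.

Since $j-i\le w$, each step uses $O(w2^wN)$ requests. Given that all earlier grafts succeeded, a graft fails with probability at most $(1-2^{-w})^R\le e^{-N}$. The total failure probability is at most $Ne^{-N}<1/2$. ∎

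### 4.2 Proof of Lemma 6

Write $u=x_{j-1}$ and $v=x_i$. Let $H$ be the given forest, and let $H'$ be $H$ with $v$ made a child of $u$. First decrease the keys of the roots $u$ and $v$ so that $u<v<{}$everything else. Then perform the following round $R$ times.

1. Insert $t$ with $u<v<t<{}$everything else, and consolidate.
2. Decrease the keys of $x_{i+1},\dots,x_{j-2}$, by so little that the order of all keys is unchanged. (This list may be empty.)
3. Decrease the key of $t$ to make it the minimum, and delete-min.

Every round preserves $u<v<{}$everything else. We determine its effect on $H$ and on $H'$.

*Starting from $H$.* In step 1, $t$ wins against $x_0,\dots,x_{i-1}$. Then $v$ wins against $t,x_{i+1},\dots,x_{j-2}$. Finally $u$ wins against $v$. Figure 1 shows the result.

```
u
└── v
    ├── x_{i+1}, ..., x_{j-2}
    └── t
        └── x_0, ..., x_{i-1}
```

**Fig. 1.** The edges created by step 1. All edges of $H$ are still present.

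The decrease-keys in steps 2 and 3 cut exactly the $j-1-i$ new children of $v$. The only other node that can be cut is $v$, because its parent is a root. It stays under $u$ precisely when it flips $j-1-i$ heads in a row. Deleting $t$ then releases $x_0,\dots,x_{i-1}$. The forest is now $H'$ if $v$ stayed, and $H$ if it did not. In both cases the roots have distinct ranks, so no links follow.

*Starting from $H'$.* The gap is now $i$. In step 1, $t$ wins against $x_0,\dots,x_{i-1}$, and the carry stops. Every decrease-key in steps 2 and 3 is applied to a root and cuts nothing. Deleting $t$ restores $H'$.

Thus a round takes $H$ to $H'$ with probability $2^{-(j-1-i)}$ and otherwise back to $H$, while it always takes $H'$ to $H'$. A round has $j-i+3$ requests, and its only temporary elements are $t$ and the one used to consolidate. The lemma follows. ∎

*Remark.* Some implementations cut a node only if its new key is smaller than its parent's. For these, make each key in step 2 a new minimum. Also begin each round by decreasing $u$ and then $v$ to restore $u<v<{}$everything else, which cuts nothing. The same links and cuts then occur, so Theorem 2 holds for these implementations too. The proof of Theorem 1 needs no change.

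## 5 Conclusion

Within $s$ operations, a non-root is unlikely to lose more than $O(\log s)$ children, while blind repetition can make a chosen node lose $\Omega(\log s)$. For suitable $w=\Theta(\log s)$, the first fact forces trees of rank $r$ to have size at least $f(r)$, and the second lets us build trees of size exactly $f(r)$. The two values of $w$ differ by a constant factor, and this is why the bounds match. It would be interesting to know whether grafting also applies to the randomized rank-decrease rule proposed in [KTZ14].
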